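\documentclass[a4paper,10pt]{article}
\usepackage[margin=75pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bj}{\mathbf j}
\newcommand{\bg}{\mathbf g}
\newcommand{\bw}{\mathbf w}
\newcommand{\cL}{\mathcal L}

\title{Localization and Mobility Edges for Deterministic Sparse Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Place identical barriers at the sites $x_1<x_2<\cdots$ of the discrete half-line. Assuming only a weak monotonicity of the gaps, we find the growth rate of the transfer matrices at almost every energy in $(-2,2)$. For almost every boundary condition this gives pure point spectrum when $x_n=\lfloor n^\rho\rfloor$, for every $\rho>1$ and every barrier height. For $x_n=\lfloor\beta^n\rfloor$ it gives the exact mobility edge and local dimension, which Zlato\v{s} obtained for randomly displaced barriers. We also prove the uniform distribution of the Pr\"ufer angles conjectured by Marchetti, Wreszinski, Guidi and Angelo, and we prove localization for barriers at the prime numbers.
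\end{abstract}

\section{Introduction}

Let $x_1<x_2<\cdots$ be positive integers, with gaps $g_n:=x_{n+1}-x_n$. Fix $p>0$ and $v\in\R$ with $(p,v)\ne(1,0)$. Put $(a(x),V(x)):=(p,v)$ if $x$ is one of the $x_n$, and $(a(x),V(x)):=(1,0)$ at all other integers $x\geq0$. We study the equation
\begin{equation}\label{eq:main}
a(x)u(x+1)+a(x-1)u(x-1)+V(x)u(x)=Eu(x),\qquad x\geq1.
\end{equation}
With the boundary condition $u(0)=\kappa u(1)$, where $\kappa\in\R$, the left side defines a Jacobi matrix $J_\kappa$ on $\ell^2(\N)$. For $p=1$ it is the Schr\"odinger operator with potential $v\sum_n\delta_{x_n}$. Let $\mu_\kappa$ be the spectral measure of the cyclic vector $\delta_1$.

For $E=2\cos k$ with $0<k<\pi$, the \emph{Pr\"ufer radii} $R_n>0$ and \emph{Pr\"ufer angles} $\theta_n$ of a non-zero real solution are defined by
\[
R_ne^{i\theta_n}:=e^{ik}u(x_n)-a(x_n-1)u(x_n-1).
\]
A single barrier has transmission probability $e^{-2\gamma(E)}$, where
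\begin{equation}\label{eq:gamma}
\gamma(E):=\frac12\log\left(1+\frac{v^2+v(p^2-1)E+(p^2-1)^2}{p^2(4-E^2)}\right)>0.
\end{equation}

Call an integer sequence $(y_n)$ \emph{almost increasing} if there are $\delta\in(0,1)$ and $n_0$ such that
\begin{equation}\label{eq:ai}
y_{n'}>y_n\qquad\text{whenever } n\geq n_0\text{ and } n'\geq n+n^{1-\delta}.
\end{equation}
If $x_n=f(n)+O(1)$, and $f''(t)\geq t^{\eta-1}$ for some $\eta>0$ and all large $t$, then the gaps are almost increasing. This covers
\begin{equation}\label{eq:examples}
\lfloor n^\rho\rfloor\quad(\rho>1),\qquad \lfloor e^{n^\alpha}\rfloor\quad(0<\alpha<1),\qquad \lfloor\beta^n\rfloor\quad(\beta>1),
\end{equation}
where finitely many initial terms may be altered. Our first theorem determines the spectral type for all of these.

\begin{theorem}\label{thm:main}
Suppose that the gaps are almost increasing and that $x_n^{1/n}\to\beta\in[1,\infty)$. Then the following hold for Lebesgue almost every $\kappa$.
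\begin{enumerate}
\item[(i)] On $\{E\in(-2,2):e^{2\gamma(E)}>\beta\}$ the measure $\mu_\kappa$ is pure point. Each eigenfunction with eigenvalue $E$ in this set satisfies $n^{-1}\log R_n\to-\gamma(E)$.
\item[(ii)] On $\{E\in(-2,2):e^{2\gamma(E)}<\beta\}$ the measure $\mu_\kappa$ is singular continuous. For $\mu_\kappa$-almost every $E$ in this set,
\[
\liminf_{\varepsilon\to0}\frac{\log\mu_\kappa(E-\varepsilon,E+\varepsilon)}{\log\varepsilon}=1-\frac{2\gamma(E)}{\log\beta}.
\]
\end{enumerate}
\end{theorem}

Thus barriers at $\lfloor n^\rho\rfloor$, however weak, localize the whole band, and the eigenfunctions decay like $\exp(-(\gamma(E)+o(1))x^{1/\rho})$. For $p=1$ and $x_n=\lfloor\beta^n\rfloor$ with $v^2<4(\beta-1)$, the spectral type changes exactly at $E^2=4-v^2/(\beta-1)$.

\begin{remark}
Some boundary conditions must be excluded in (i): for a dense $G_\delta$ of $\kappa$ there are no eigenvalues in $(-2,2)$, by \cite{DMS94,Gor94}. The hypothesis on the gaps cannot be weakened to $g_n\to\infty$; see Remark \ref{rem:sharp}.
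\end{remark}

A hypothesis on the second differences gives the distribution of the angles themselves.

\begin{theorem}\label{thm:angles}
Suppose that $g_{n+1}-g_n$ is almost increasing, or is eventually equal to a positive constant. Fix any $\kappa$, and let $u$ be the solution with $u(1)=1$ and $u(0)=\kappa$. Then $(\theta_n)$ is uniformly distributed modulo $\pi$ for Lebesgue almost every $E\in(-2,2)$.
\end{theorem}

This applies to all of \eqref{eq:examples} except $\lfloor n^\rho\rfloor$ with $\rho<2$. The method also reaches a sequence whose gaps have no monotonicity.

\begin{theorem}\label{thm:primes}
Let $x_n$ be the $n$-th prime. For Lebesgue almost every $\kappa$, the operator $J_\kappa$ has pure point spectrum, and its eigenfunctions decay faster than any power of $x$.
\end{theorem}

For the primes we obtain the growth rate $\gamma$ only in mean square. That suffices for localization, but it does not give the expected rate of decay.

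\begin{conjecture}
In Theorem \ref{thm:primes}, for almost every $\kappa$, the eigenfunctions with $|E|<2$ satisfy $n^{-1}\log R_n\to-\gamma(E)$.
\end{conjecture}

We do not treat barriers whose heights tend to zero.

\subsection{History}

Pearson \cite{Pea78} used sparse potentials to construct singular continuous spectrum. Kiselev, Last and Simon \cite{KLS98} proved his theorem under the explicit condition $x_{n+1}/x_n\to\infty$. For identical barriers, Remling's theorem \cite{Rem11} excludes absolutely continuous spectrum as soon as the gaps are unbounded. It does not distinguish point spectrum from singular continuous spectrum.

Jitomirskaya and Last \cite{JL99} obtained exact fractional dimensions using barriers of growing height. For a fixed height and $x_n=\beta^n$, Zlato\v{s} \cite{Zla04} proved that the dimension is fractional when $v$ is small and $\beta$ is large. He also proved the transition and the dimension formula of Theorem \ref{thm:main}, after moving the $n$-th barrier by an independent uniform element of $\{-n,\dots,n\}$. Marchetti, Wreszinski, Guidi and Angelo \cite{MWGA07} studied the deterministic model with $v=0$ and geometric gaps. Their description of the transition rests on the conjecture, supported by numerics, that the Pr\"ufer angles are uniformly distributed. Carvalho, Marchetti and Wreszinski \cite{CMW11} treated its randomized version. To our knowledge, the deterministic statements were open, as was localization for the sequences $\lfloor n^\rho\rfloor$ in general.

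The potential supported on the primes was studied numerically by de Oliveira and Pellegrino \cite{dOP01}, who reported a transition between localized and delocalized behaviour as $v$ varies. By Theorem \ref{thm:primes}, the spectral type for a typical boundary condition has no such transition.

Several ingredients of our proof are classical. The additivity of the logarithm of the transmission under phase averaging appears in \cite{ATAF80}. Its formulation by holomorphic extension is due to Herman \cite{Her83} and Avila and Bochi \cite{AB02}. Weak $L^1$ bounds for Green functions are a standard tool in localization \cite{AM93}, and were applied to deterministic barriers in \cite{KMP90}. The mean square argument for exponential sums is Weyl's \cite{Wey16}.

\subsection{Plan of Paper}

The usual analysis of sparse potentials requires $\theta_{n+1}$ to oscillate in $k$ much faster than $\theta_n$. This is unavailable in the localized regime, and we never differentiate the angles. Section \ref{s:reduction} reduces Theorem \ref{thm:main} to a law of large numbers, Proposition \ref{prop:lln}, whose proof has three steps.

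\medskip\noindent
\underline{Step 1:} We cut $N$ barriers into blocks of $m$. Each cut changes the logarithm of the norm of the transfer matrix by a function of $E$ with uniformly exponential tails. The total cost is $O(N/m)$ in $L^6$.

\medskip\noindent
\underline{Step 2:} Within a block we replace the phases $e^{2ikg_n}$ by independent complex variables. Up to a bounded error, the contribution of the block becomes $m\gamma$ plus the real part of a power series without constant term.

\medskip\noindent
\underline{Step 3:} The frequencies in this series are combinations of gaps with \emph{non-negative} coefficients. They therefore inherit the monotonicity of the gaps and rarely coincide. For the primes a sieve replaces monotonicity. Orthogonality then bounds the sum over the blocks, provided $m$ grows slowly.

\medskip\noindent
Theorems \ref{thm:angles} and \ref{thm:primes} are deduced in Section \ref{s:last}.

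\medskip\noindent
\textbf{Notation:} We work on a compact interval of energies $I\subset\R\setminus\{\pm2\}$, contained in $(-2,2)$ whenever $k$ appears. Statements about almost every $E$ follow by exhaustion. We write $|S|$ for Lebesgue measure and $\|\cdot\|_q$ for the norm of $L^q(I)$. The constants $C$, and those implied by $\ll$, $\asymp$ and $O$, may depend on $I,p,v,\kappa$ and the sequence $(x_n)$. For a solution $u$, put $\Sigma_u(X):=\sum_{1\le x\le X}u(x)^2$. Finally, let $\mathcal J_m:=\Z_{\geq0}^m\setminus\{0\}$.

\section{Preliminaries}

We use five known results. Let $u_{\kappa,E}$ be the solution of \eqref{eq:main} with $u(1)=1$ and $u(0)=\kappa$.

\begin{lemma}[Boole \cite{Boo57}]\label{lem:boole}
For finitely many $c_l\geq0$ and $\lambda_l\in\R$, and for $t>0$,
\[
\Big|\Big\{E\in\R:\Big|\sum_l\frac{c_l}{E-\lambda_l}\Big|>t\Big\}\Big|=\frac2t\sum_lc_l.
\]
\end{lemma}

\begin{lemma}[Spectral averaging \cite{SW86}]\label{lem:avg}
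If $|S|=0$, then $\mu_\kappa(S)=0$ for almost every $\kappa$.
\end{lemma}

\begin{lemma}[Ruelle \cite{Rue79}]\label{lem:ruelle}
Let $(M_n)$ be a bounded sequence in $SL_2(\R)$ with $n^{-1}\log\|M_n\cdots M_1\|\to\gamma>0$. Then $n^{-1}\log|M_n\cdots M_1z|$ tends to $-\gamma$ for the non-zero vectors $z$ of one line, and to $\gamma$ for all vectors off that line.
\end{lemma}

The next lemma is \cite[Theorem 1.2]{JL99}; see also \cite[Section 3.3]{Tes00} for the underlying inequality for Jacobi matrices.

\begin{lemma}[Power-law subordinacy]\label{lem:JL}
Let $u=u_{\kappa,E}$, and let $\tilde u$ be the solution with $\tilde u(0)=1$ and $\tilde u(1)=0$. For $0<\alpha<1$,
\[
\limsup_{\varepsilon\to0}\frac{\mu_\kappa(E-\varepsilon,E+\varepsilon)}{\varepsilon^\alpha}=\infty
\quad\Longleftrightarrow\quad
\liminf_{X\to\infty}\frac{\Sigma_u(X)}{\Sigma_{\tilde u}(X)^{\alpha/(2-\alpha)}}=0.
\]
\end{lemma}

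\begin{lemma}[Large sieve {\cite[Theorem 7.14]{IK04}}]\label{lem:sieve}
Suppose that a set of integers in $[1,X]$ avoids $r<q$ residue classes modulo each prime $q$ in a set $\mathcal Q$. Then it has at most $2X/S$ elements, where
\[
S:=\sum_{d\le\sqrt X}\ \prod_{q\mid d}\frac{r}{q-r}
\]
and $d$ runs over the squarefree products of primes in $\mathcal Q$.
\end{lemma}

We also need a simple growth bound. The polynomials $E\mapsto u_{\kappa,E}(x)$, for $x\geq1$, are orthonormal in $L^2(\mu_\kappa)$. Hence $\sum_x u_{\kappa,E}(x)^2/(x\log^2(x+1))$ is $\mu_\kappa$-integrable, and so
\begin{equation}\label{eq:schnol}
\Sigma_{u_{\kappa,E}}(X)\ll_E X\log^2X\qquad\text{for $\mu_\kappa$-almost every }E.
\end{equation}

\section{Reduction to a Law of Large Numbers}\label{s:reduction}

\subsection{Setup of the Problem}

Put $U(x):=(u(x+1),a(x)u(x))^{\mathsf T}$. Then \eqref{eq:main} reads
\[
U(x)=A_xU(x-1),\qquad A_x:=\frac1{a(x)}\begin{pmatrix}E-V(x)&-1\\a(x)^2&0\end{pmatrix}\in SL_2(\R).
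\]
For an interval of integers $[s,t]$, let $T_{[s,t]}:=A_t\cdots A_s$.

Let $E=2\cos k$, and define $\Xi:\R^2\to\C$ by $\Xi(s,t):=e^{ik}s-t$. Both $\Xi$ and its inverse are bounded for $E\in I$. For a real solution put $\xi(x):=\Xi U(x-1)$, so that $\xi(x_n)=R_ne^{i\theta_n}$ and $u(x)=\operatorname{Im}\xi(x)/\sin k$. If $x$ is not a barrier, then $\xi(x+1)=e^{ik}\xi(x)$. If it is, then
\[
\xi(x+1)=\frac{e^{ik}}p\Big(\xi(x)-\big(v+(p^2-1)e^{-ik}\big)u(x)\Big).
\]
Writing $\xi_n:=\xi(x_n)$, we obtain
\begin{equation}\label{eq:step}
\xi_{n+1}=e^{ikg_n}\big(\fa\,\xi_n+\fb\,\overline{\xi_n}\big),\qquad
\fb:=\frac{v+(p^2-1)e^{-ik}}{2ip\sin k},\qquad \fa:=\frac1p-\fb.
\end{equation}
Since $\operatorname{Re}\fb=(1-p^2)/(2p)$, we have $|\fa|^2-|\fb|^2=1$. Comparison with \eqref{eq:gamma} gives $\log|\fa|=\gamma(E)$.

Let $M_{n,m}$ be the real-linear map $\xi_n\mapsto\xi_{n+m}$. Then
\begin{equation}\label{eq:conj}
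M_{n,m}=\Xi\,T_{[x_n,x_{n+m}-1]}\,\Xi^{-1}.
\end{equation}
Put $L_{n,m}(E):=\log\|M_{n,m}\|$. The maps \eqref{eq:step} and their inverses are bounded, so
\begin{equation}\label{eq:lip}
|L_{1,N}-L_{1,N'}|\ll|N-N'|.
\end{equation}

\begin{proposition}\label{prop:lln}
\begin{enumerate}
\item[(i)] If the gaps are almost increasing, then $N^{-1}L_{1,N}(E)\to\gamma(E)$ for almost every $E\in(-2,2)$.
\item[(ii)] If $x_n$ is the $n$-th prime, then $\|N^{-1}L_{1,N}-\gamma\|_2\ll(\log\log N)^{-1/4}$.
\end{enumerate}
\end{proposition}

Sections \ref{s:cut}--\ref{s:proof} prove this proposition. We first draw the spectral consequences.

\subsection{From Growth to Spectral Type}

\begin{proof}[Proof that Proposition \ref{prop:lln} implies Theorem \ref{thm:main}]
We first check that $g_n^{1/n}\to\beta$. On one hand, $g_n\le x_{n+1}$. On the other hand, by \eqref{eq:ai}, $g_n$ exceeds every $g_l$ with $n_0\le l\le n^*:=\lfloor n-n^{1-\delta}\rfloor$. Hence $g_n\geq(x_{n^*}-x_{n_0})/n$.

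We have $|\xi(x)|=R_{n+1}$ for $x_n<x\le x_{n+1}$. Therefore, for a fixed non-zero solution and large $N$,
\begin{equation}\label{eq:norm}
\Sigma_u(x_N)\asymp\sum_{n<N}g_nR_{n+1}^2.
\end{equation}

Let $S$ be the null set on which Proposition \ref{prop:lln}(i) fails. By Lemma \ref{lem:avg} we may assume that $\mu_\kappa(S)=0$. Take $E\in(-2,2)\setminus S$ satisfying \eqref{eq:schnol}. By Lemma \ref{lem:ruelle}, one line of solutions has $R_n=e^{-\gamma n+o(n)}$, and all other solutions have $R_n=e^{\gamma n+o(n)}$. For the latter, \eqref{eq:norm} gives $\Sigma_u(x_N)=x_Ne^{2\gamma N+o(N)}$. So \eqref{eq:schnol} forces $u:=u_{\kappa,E}$ to be a decaying solution.

If $e^{2\gamma}>\beta$, then $u\in\ell^2$ by \eqref{eq:norm}. Thus $\mu_\kappa$-almost every such $E$ is an eigenvalue. Every eigenvalue is an atom of $\mu_\kappa$, so the decay rate holds for all eigenvalues in this set. This proves (i).

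If $e^{2\gamma}<\beta$, put $\sigma:=2\gamma/\log\beta\in(0,1)$. Since $\log x_{N+1}\sim\log x_N$, \eqref{eq:norm} and monotonicity in $X$ give
\[
\Sigma_u(X)=X^{1-\sigma+o(1)},\qquad \Sigma_{\tilde u}(X)=X^{1+\sigma+o(1)}.
\]
The upper limit in Lemma \ref{lem:JL} is therefore infinite for $\alpha>1-\sigma$ and finite for $\alpha<1-\sigma$. This is the formula in (ii). A measure whose lower local dimension lies in $(0,1)$ almost everywhere has no atoms and no absolutely continuous part.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $g_n=l$ for $N_{l-1}<n\le N_l$, where $N_l\geq\exp(lN_{l-1})$. Then $g_n\to\infty$ and $x_n\ll n^2$. On the $l$-th stretch the map \eqref{eq:step} is constant, with trace $2\operatorname{Re}(e^{ikl}\fa)$. If $k/\pi$ is irrational, this trace lies in $[-1,1]$ for infinitely many $l$. For those $l$ all powers of the map are uniformly bounded, so $R_n\gg e^{-CN_{l-1}}$ throughout the stretch. Hence no non-zero solution is in $\ell^2$. By Lemma \ref{lem:avg}, almost every $J_\kappa$ has no eigenvalue in $(-2,2)$.
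\end{remark}

\section{Cutting into Blocks}\label{s:cut}

No assumption on the sequence $(x_n)$ is made in this section. Call a family of functions on $I$ \emph{tame} if there is one constant $C$ such that every member $f$ satisfies
\[
|\{E\in I:|f(E)|>t\}|\le Ce^{-t/C}\qquad(t>0).
\]
We write $f\approx g$ if $f-g$ is tame as the indices involved vary. Sums and maxima of boundedly many tame families are tame. A tame family is bounded in $L^q(I)$ for each finite $q$.

\begin{lemma}\label{lem:delete}
Let $H$ range over the real symmetric matrices of any finite size with $\|H\|\le K$. Let $H'$ arise from $H$ by deleting one row and the corresponding column. Then
\[
\log|\det(E-H)|\approx\log|\det(E-H')|,
\]
with a constant depending only on $I$ and $K$.
\end{lemma}

\begin{proof}
Let $y$ be the deleted index, and let $s$ be the deleted column without its diagonal entry. Put $G:=\det(E-H')/\det(E-H)$. Cramer's rule and the Schur complement formula give
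\[
G=\langle\delta_y,(E-H)^{-1}\delta_y\rangle,\qquad
G^{-1}=E-H_{yy}-\langle s,(E-H')^{-1}s\rangle.
\]
Both inner products have the form in Lemma \ref{lem:boole}, with total masses $1$ and $|s|^2\le K^2$ respectively. Also $E-H_{yy}$ is bounded on $I$. Hence $\max(|G|,|G|^{-1})>e^t$ only on a subset of $I$ of measure $O(e^{-t})$.
\end{proof}

For an interval of integers $\Lambda$, let $J^\Lambda$ be the restriction of $J_0$ to $\Lambda$, and put
\[
D_\Lambda(E):=\det(E-J^\Lambda)\prod_{x\in\Lambda}a(x)^{-1}.
\]

\begin{lemma}\label{lem:cut}
Uniformly over intervals $\Lambda$, we have $\log\|T_\Lambda\|\approx\log|D_\Lambda|$. Uniformly over adjacent intervals $\Lambda,\Lambda'$, we have
\begin{equation}\label{eq:add}
\log\|T_{\Lambda\cup\Lambda'}\|\approx\log\|T_\Lambda\|+\log\|T_{\Lambda'}\|.
\end{equation}
In particular, $L_{n,m+m'}\approx L_{n,m}+L_{n+m,m'}$.
\end{lemma}

\begin{proof}
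The three-term recurrence for the determinants gives
\[
T_{[s,t]}=\begin{pmatrix}D_{[s,t]}&-D_{[s+1,t]}/a(s)\\ a(t)D_{[s,t-1]}&-a(t)D_{[s+1,t-1]}/a(s)\end{pmatrix},
\]
with the conventions $D_{[s,s-1]}=1$ and $D_{[s+1,s-1]}=0$. Up to a bounded factor, each non-zero entry is obtained from $D_{[s,t]}$ by deleting at most two sites. So Lemma \ref{lem:delete} gives the first claim.

Let $y$ be the site of $\Lambda'$ next to $\Lambda$. Deleting $y$ makes $J^{\Lambda\cup\Lambda'}$ block diagonal. Two applications of Lemma \ref{lem:delete} give
\[
\log|D_{\Lambda\cup\Lambda'}|\approx\log|D_\Lambda|+\log|D_{\Lambda'\setminus\{y\}}|\approx\log|D_\Lambda|+\log|D_{\Lambda'}|.
\]
This proves \eqref{eq:add}. The last claim follows from \eqref{eq:conj}.
\end{proof}

\section{Extracting the Main Term}

For $w\in\C$ let
\[
B(w):=\begin{pmatrix}w&0\\0&1\end{pmatrix}\begin{pmatrix}\fa&\fb\\ \overline\fb&\overline\fa\end{pmatrix}.
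\]
On the vectors $(\xi,\overline\xi)^{\mathsf T}$, the map \eqref{eq:step} acts by $e^{-ikg_n}B(e^{2ikg_n})$. Define polynomials $P_m,Q_m$ in $\bw=(w_1,\dots,w_m)$, with coefficients depending on $E$, by
\[
\begin{pmatrix}P_m(\bw)\\Q_m(\bw)\end{pmatrix}:=B(w_m)\cdots B(w_1)\begin{pmatrix}0\\1\end{pmatrix}.
\]
The gaps and phases of an actual block are
\[
\bg_{n,m}:=(g_n,\dots,g_{n+m-1}),\qquad \bw_{n,m}:=(e^{2ikg_n},\dots,e^{2ikg_{n+m-1}}).
\]

\begin{lemma}\label{lem:block}
We have $P_m(0)=0$, and $|Q_m|\geq1$ on the closed unit polydisc. Moreover, there are functions $c_\bj(E)$, indexed by $\bj\in\mathcal J_m$ and independent of $n$, such that
\begin{equation}\label{eq:block}
0\le L_{n,m}-m\gamma-\operatorname{Re}\sum_{\bj\in\mathcal J_m}c_\bj\,e^{2ik\,\bj\cdot\bg_{n,m}}\le\log2
\end{equation}
and
\begin{equation}\label{eq:coeff}
\sum_{\bj\in\mathcal J_m}\sup_I|c_\bj|\le e^{Cm^2}.
\end{equation}
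\end{lemma}

\begin{proof}
The second factor of $B(w)$ preserves the form $|z_2|^2-|z_1|^2$ on $\C^2$. The first factor does not decrease it when $|w|\le1$. Thus $|Q_m|^2-|P_m|^2\geq1$ on the closed unit polydisc. Direct evaluation gives $P_m(0)=0$ and $Q_m(0)=\overline\fa^{\,m}$.

On the polydisc of radius $2$ we have $|Q_m|\le C^m$, uniformly for $E\in I$. By Cauchy's estimate, the first partial derivatives are at most $2C^m$ on the polydisc of radius $3/2$. Consequently $|Q_m|\geq1/2$ on the closed polydisc of radius $1+\tau$, where $\tau:=C_1^{-m}$ and $C_1$ is large enough.

Near this polydisc, $F:=\log(Q_m/\overline\fa^{\,m})$ has a holomorphic branch with $F(0)=0$. On the polydisc its partial derivatives, and hence $F$ itself, are bounded by $C_2^m$. Write $F=\sum_{\bj\in\mathcal J_m}c_\bj\bw^\bj$. Cauchy's estimate gives
\[
|c_\bj|\le C_2^m(1+\tau)^{-j_1-\dots-j_m}.
\]
The sum of these bounds is at most $C_2^m(1+1/\tau)^m$, which proves \eqref{eq:coeff}.

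Finally, $M_{n,m}$ has the form $\xi\mapsto c\xi+d\overline\xi$, with $|c|=|Q_m(\bw_{n,m})|$ and $|d|=|P_m(\bw_{n,m})|$. Its norm $|c|+|d|$ lies between $|c|$ and $2|c|$. Since $\log|c|=m\gamma+\operatorname{Re}F(\bw_{n,m})$, this is \eqref{eq:block}.
\end{proof}

\section{Bounding the Collisions}

The mean square of the oscillating terms in \eqref{eq:block} is governed by
\[
\mathcal C(N,m):=\max_{\bj\in\mathcal J_m}\frac1{N^2}\#\{n,n'\le N:\ \bj\cdot\bg_{n,m}=\bj\cdot\bg_{n',m}\}.
\]
Indeed, the functions $e^{2ikl}$, for $l\in\Z$, are orthogonal on $(0,\pi)$, and $|dE/dk|\le2$. So every $\mathcal N\subset\{1,\dots,N\}$ and every $\bj\in\mathcal J_m$ satisfy
\begin{equation}\label{eq:orth}
\Big\|\sum_{n\in\mathcal N}e^{2ik\,\bj\cdot\bg_{n,m}}\Big\|_2^2\le2\pi N^2\mathcal C(N,m).
\end{equation}

\subsection{Almost Increasing Sequences}

\begin{lemma}\label{lem:mono}
Let $(y_n)$ be almost increasing. For $\bj\in\mathcal J_m$ put $\ell_n:=\bj\cdot(y_n,\dots,y_{n+m-1})$.
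\begin{enumerate}
\item[(i)] Uniformly in $m\le N$ and $\bj$, each integer occurs $O(N^{1-\delta})$ times among $\ell_1,\dots,\ell_N$.
\item[(ii)] For almost every $k$, we have $N^{-1}\sum_{n\le N}e^{2ik\ell_n}\to0$ for all $m$ and $\bj$.
\end{enumerate}
In particular, almost increasing gaps satisfy $\mathcal C(N,m)\ll N^{-\delta}$ for $m\le N$.
\end{lemma}

\begin{proof}
Suppose that $n\geq n_0$ and $n+(2N)^{1-\delta}\le n'\le N$. Then $y_{n'+l}>y_{n+l}$ for $0\le l<m$. The entries of $\bj$ are non-negative and not all zero, so $\ell_{n'}>\ell_n$. This proves (i).

By (i), the average in (ii) has mean square $O(N^{-\delta})$. It therefore tends to zero almost everywhere along $N=\lfloor l^{2/\delta}\rfloor$. Consecutive terms of this sequence have ratio tending to $1$, so the full limit is also zero. There are only countably many pairs $(m,\bj)$.
\end{proof}

\subsection{The Primes}

\begin{lemma}\label{lem:primes}
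Let $x_n$ be the $n$-th prime, let $N$ be large, and let $m:=\lfloor(\log\log N)^{1/4}\rfloor$. Then $\mathcal C(N,m)\ll me^{-m^3/2}$.
\end{lemma}

\begin{proof}
Put $\cL:=\log N$, $X:=x_{2N}\asymp N\cL$ and $K:=\cL^{1+1/(2m)}$. Call $n\le N$ \emph{bad} if some entry of $\bg_{n,m}$ exceeds $K$. At most $X/K$ gaps below $X$ exceed $K$. So the number of bad $n$ is
\begin{equation}\label{eq:bad}
\ll mN\cL^{-1/(2m)}\le mNe^{-m^3/2}.
\end{equation}

Fix an integer vector $\mathbf h\in[1,K]^m$. If $\bg_{n,m}=\mathbf h$, then the $m+1$ numbers $x_n,\ x_n+h_1,\ \dots,\ x_n+h_1+\dots+h_m$ are prime. The offsets are distinct and at most $mK\le\cL^2$. Let $z:=X^{1/(8(m+1))}$, and let $\mathcal Q$ be the set of primes in $(\cL^2,z]$. If $x_n>z$, then $x_n$ avoids $m+1$ prescribed classes modulo each $q\in\mathcal Q$.

Apply Lemma \ref{lem:sieve} with $r=m+1$. Without the restriction $d\le\sqrt X$, the sum $S$ would equal
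\[
\Pi:=\prod_{q\in\mathcal Q}\Big(1-\frac rq\Big)^{-1}\geq\exp\Big(r\sum_{q\in\mathcal Q}\frac1q\Big)\geq\Big(\frac{\cL}{Cm\log\cL}\Big)^{m+1},
\]
by Mertens' theorem. Normalize the terms of this unrestricted sum to a probability distribution on $d$. The mean of $\log d$ is then
\[
r\sum_{q\in\mathcal Q}\frac{\log q}q\le2r\log z=\tfrac14\log X.
\]
Markov's inequality gives $S\geq\Pi/2$. Since $(Cm\log\cL)^{m+1}=\cL^{o(1)}$, we conclude that
\[
\#\{n\le N:\bg_{n,m}=\mathbf h\}\le z+4X/\Pi\le N\cL^{-m+o(1)},
\]
uniformly in $\mathbf h$.

For $\bj\neq0$ and $t\in\Z$, at most $K^{m-1}\le\cL^{m-1/2}$ of these vectors satisfy $\bj\cdot\mathbf h=t$. Hence $\bj\cdot\bg_{n,m}=t$ for at most $N\cL^{-1/3}\le Ne^{-m^4/3}$ indices $n$ that are not bad. Together with \eqref{eq:bad}, this proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{prop:lln}}\label{s:proof}

Let $1\le m\le N$, put $r:=\lfloor N/m\rfloor$, and let $\mathcal N:=\{1+hm:0\le h<r\}$. By \eqref{eq:lip}, replacing $N$ by $rm$ changes $L_{1,N}-N\gamma$ by $O(m)$. By Lemma \ref{lem:cut}, the difference $L_{1,rm}-\sum_{n\in\mathcal N}L_{n,m}$ is a sum of $r-1$ functions from a tame family. Inserting \eqref{eq:block} for each block gives
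\[
L_{1,N}-N\gamma=\Delta_1+\Delta_2,\qquad
\Delta_2:=\operatorname{Re}\sum_{\bj\in\mathcal J_m}c_\bj\sum_{n\in\mathcal N}e^{2ik\,\bj\cdot\bg_{n,m}}.
\]
The triangle inequality, \eqref{eq:coeff} and \eqref{eq:orth} give
\begin{equation}\label{eq:errors}
\|\Delta_1\|_6\ll\frac Nm+m,\qquad \|\Delta_2\|_2\ll e^{Cm^2}N\,\mathcal C(N,m)^{1/2}.
\end{equation}

For (i), take $m:=\lfloor(\log N)^{1/3}\rfloor$, so that $e^{Cm^2}=N^{o(1)}$. Lemma \ref{lem:mono} and Chebyshev's inequality give, for every $\varepsilon>0$,
\[
|\{E\in I:|N^{-1}L_{1,N}-\gamma|>\varepsilon\}|\ll_\varepsilon(\log N)^{-2}+N^{-\delta/2}.
\]
This is summable along $N_l:=\lfloor\exp(l^{2/3})\rfloor$. By the Borel--Cantelli lemma, $N_l^{-1}L_{1,N_l}\to\gamma$ almost everywhere. Since $N_{l+1}/N_l\to1$, the bound \eqref{eq:lip} extends the convergence to all $N$.

For (ii), take $m$ as in Lemma \ref{lem:primes}. Then $e^{Cm^2}\mathcal C(N,m)^{1/2}\ll1/m$. Both errors in \eqref{eq:errors} are therefore $O(N/m)$ in $L^2(I)$, as required. \qed

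\section{Proof of Theorems \ref{thm:angles} and \ref{thm:primes}}\label{s:last}

\subsection{The Pr\"ufer Angles}

Put $d_n:=g_{n+1}-g_n$. An almost increasing integer sequence tends to infinity, as one sees by iterating \eqref{eq:ai}. So under either hypothesis of Theorem \ref{thm:angles}, the gaps are eventually strictly increasing, and Proposition \ref{prop:lln}(i) applies.

We first pass from the transfer matrix to the solution $u=u_{\kappa,E}$. The value $u(X+1)$ is the determinant $D_{[1,X]}$ formed with $J_\kappa$ in place of $J_0$. The two matrices agree once the site $1$ is deleted. Hence Lemmas \ref{lem:delete} and \ref{lem:cut} give $\log|u(X+1)|\approx\log\|T_{[1,X]}\|$. Since $|u(X+1)|\le|U(X)|\ll\|T_{[1,X]}\|$, taking $X=x_{N+1}-1$ yields $\log R_{N+1}\approx L_{1,N}$. By the Borel--Cantelli lemma, the difference is $O_E(\log N)$ almost everywhere. Thus
\begin{equation}\label{eq:Rgrowth}
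n^{-1}\log R_n\to\gamma\qquad\text{for almost every }E.
\end{equation}

Fix $E$ such that \eqref{eq:Rgrowth} holds, $k/\pi$ is irrational, and Lemma \ref{lem:mono}(ii) holds for $(g_n)$. If $(d_n)$ is almost increasing, require Lemma \ref{lem:mono}(ii) for $(d_n)$ as well. Write $\langle y_n\rangle:=\limsup_N N^{-1}\sum_{n\le N}y_n$.

We claim that for every $\varepsilon>0$ there are arbitrarily large $M$ with
\begin{equation}\label{eq:upper}
\big\langle(M^{-1}L_{n,M}-\gamma)_+\big\rangle\le\varepsilon.
\end{equation}
Fix $m>2/\varepsilon$. For $\bj\in\mathcal J_m$ put $\ell_n:=\bj\cdot\bg_{n,m}$ and
\[
W_{\bj,H}(n):=\frac1H\sum_{0\le h<H}e^{2ik\ell_{n+hm}}.
\]
For $h>h'$, the difference $\ell_{n+hm}-\ell_{n+h'm}$ is a fixed non-zero combination of $d_n,d_{n+1},\dots$ with non-negative integer coefficients. If $(d_n)$ is almost increasing, expanding the square therefore gives $\langle|W_{\bj,H}(n)|^2\rangle=1/H$. If $d_n$ is eventually constant, then for large $n$ the sum is geometric, with a fixed ratio different from $1$. In both cases $\langle|W_{\bj,H}(n)|\rangle\to0$ as $H\to\infty$.

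Submultiplicativity of the norm and \eqref{eq:block} give
\[
\frac{L_{n,Hm}}{Hm}-\gamma\le\frac{\log2}m+\frac1m\sum_{\bj\in\mathcal J_m}|c_\bj|\,|W_{\bj,H}(n)|.
\]
Here $\sum|c_\bj|<\infty$ and $|W_{\bj,H}|\le1$. So \eqref{eq:upper} holds for $M=Hm$ with $H$ large.

For such an $M$, let $Z_n:=M^{-1}\log(R_{n+M}/R_n)-\gamma$. Then $Z_n\le M^{-1}L_{n,M}-\gamma$. By telescoping and \eqref{eq:Rgrowth}, the Ces\`aro means of $Z_n$ tend to zero. Hence \eqref{eq:upper} gives $\langle(-Z_n)_+\rangle\le\varepsilon$. It follows that
\begin{equation}\label{eq:most}
R_{n+M}\geq e^{\gamma M/2}R_n
\end{equation}
for all $n$ outside a set of upper density at most $2\varepsilon/\gamma$.

Now consider the product of the matrices $B$ at the phases $\bw_{n,M}$. Its determinant has modulus $1$. It sends $(0,1)^{\mathsf T}$ to $(P_M,Q_M)^{\mathsf T}$, and it sends $(\xi_n,\overline{\xi_n})^{\mathsf T}$ to a unimodular multiple of $(\xi_{n+M},\overline{\xi_{n+M}})^{\mathsf T}$. Taking determinants gives $|\xi_{n+M}Q_M-\overline{\xi_{n+M}}P_M|=R_n$. So whenever \eqref{eq:most} holds,
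\[
\Big|e^{2i\theta_{n+M}}-\frac{P_M}{Q_M}(\bw_{n,M})\Big|=\frac{R_n}{R_{n+M}|Q_M(\bw_{n,M})|}\le e^{-\gamma M/2}.
\]

Let $l\geq1$. By Lemma \ref{lem:block}, the function $(P_M/Q_M)^l$ is holomorphic near the closed unit polydisc and vanishes at the origin. Its Taylor coefficients are absolutely summable. By Lemma \ref{lem:mono}(ii), its Ces\`aro means along $\bw_{n,M}$ tend to zero. Since $|P_M/Q_M|\le1$ there, we conclude that
\[
\limsup_{N\to\infty}\Big|\frac1N\sum_{n\le N}e^{2il\theta_n}\Big|\le le^{-\gamma M/2}+\frac{4\varepsilon}\gamma.
\]
Let $M\to\infty$ and then $\varepsilon\to0$. Weyl's criterion gives Theorem \ref{thm:angles}. \qed

\subsection{Localization for the Primes}

Put $N_l:=\lfloor\exp\exp(l^3)\rfloor$ and $X_l:=x_{N_l+1}-1\asymp N_l\log N_l$. These scales satisfy
\begin{equation}\label{eq:scales}
\log X_{l+1}=N_l^{o(1)},\qquad X_{l+1}=o(N_{l+2}).
\end{equation}
We claim that for almost every $E\in\R$ there is $c=c(E)>0$ with
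\begin{equation}\label{eq:sparse}
\|T_{[1,X_l]}\|\geq e^{cN_l}\qquad\text{for all large }l.
\end{equation}

If $I\subset(-2,2)$, then Proposition \ref{prop:lln}(ii) gives $L_{1,N_l}\geq\gamma N_l/2$ outside a subset of $I$ of measure $O(l^{-3/2})$. These measures are summable, and \eqref{eq:conj} gives the claim.

If $I$ lies outside $[-2,2]$, write $|E|=2\cosh\eta$ with $\eta>0$. Delete the $N_l$ barriers from $[1,X_l]$ one at a time. By Lemma \ref{lem:delete}, this changes $\log|D_{[1,X_l]}|$ by $O(N_l)$ in $L^2(I)$. A remaining interval $\Lambda$ of $t$ sites has $|D_\Lambda|=\sinh((t+1)\eta)/\sinh\eta\geq e^{t\eta}$. These intervals contain $X_l-N_l\gg N_l\log N_l$ sites in total. So $\log|D_{[1,X_l]}|\geq N_l$ outside a set of measure $O((\log N_l)^{-2})$. These measures are again summable, which proves \eqref{eq:sparse}.

Next, let $X_l<x\le X_{l+1}$, and put
\[
T':=T_{[1,x]},\qquad T'':=T_{[x+1,X_{l+2}]},\qquad T:=T''T'.
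\]
Cut $[1,X_{l+2}]$ at $X_l$ and at $x$. By \eqref{eq:add}, and since $\|T_{[X_l+1,x]}\|\geq1$, the inequality
\begin{equation}\label{eq:three}
\|T\|\geq e^{-\sqrt{N_l}}\,\|T_{[1,X_l]}\|\,\|T''\|
\end{equation}
holds for all these $x$ outside a subset of $I$ of measure $O(X_{l+1}e^{-\sqrt{N_l}/C})$. This is summable by \eqref{eq:scales}. So for almost every $E$, both \eqref{eq:sparse} and \eqref{eq:three} hold for all large $l$.

Fix such an $E$, and let $u$ be a polynomially bounded real solution. Choose orthonormal singular vectors $e_\pm$ of $T$, so that $|Te_\pm|=\|T\|^{\pm1}$ and $Te_+\perp Te_-$. Write $U(0)=b_-e_-+b_+e_+$. Then
\[
|b_+|\le\frac{|U(X_{l+2})|}{\|T\|},\qquad |T'e_-|\le\|(T'')^{-1}\|\,|Te_-|=\frac{\|T''\|}{\|T\|}.
\]
Since $U(x)=T'U(0)$ and $\|T'\|\le e^{CX_{l+1}}$, we obtain
\[
|U(x)|\le\frac{\|T''\|}{\|T\|}|U(0)|+\frac{\|T'\|}{\|T\|}|U(X_{l+2})|
\le e^{\sqrt{N_l}-cN_l}|U(0)|+e^{CX_{l+1}-cN_{l+2}}X_{l+2}^{O(1)}.
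\]
By \eqref{eq:scales}, this is at most $e^{-cN_l/2}$ for large $l$. As $\log x\le\log X_{l+1}=N_l^{o(1)}$, the solution decays faster than any power of $x$.

By Lemma \ref{lem:avg}, for almost every $\kappa$ the energies just considered carry all of $\mu_\kappa$. By \eqref{eq:schnol}, the solution $u_{\kappa,E}$ is polynomially bounded for $\mu_\kappa$-almost every $E$, and so it is a rapidly decaying eigenfunction. Thus $\mu_\kappa$ is pure point. Every eigenvalue is an atom of $\mu_\kappa$, so all eigenfunctions decay in this way. This proves Theorem \ref{thm:primes}. \qed

\end{document}
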